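# The $\mathbb Z_2$-orbifold of the $\mathcal W_3$-algebra from one four-point function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Al-Ali and Linshaw determined the minimal strong generators of the $\mathbb Z_2$-orbifold of the $\mathcal W_3$-algebra at every central charge. We give a short proof that can be checked entirely by hand. A generator of even weight $h\ge14$ produces, through a four-point function, a palindromic polynomial of degree at most $12-h/2$. The operator product expansion gives its first three coefficients and its value at $1$. Comparing these bounds $h$ and yields the two exceptional central charges.

## 1. Introduction

Fix $c\in\mathbb C$ and put
$$\kappa=5c+22,\qquad \alpha=c\kappa/3 .$$
Zamolodchikov's algebra $\mathcal W_3^c$ [Z] is freely generated by a Virasoro vector $L$ of central charge $c$ and a primary vector $W$ of weight $3$, with
$$
\begin{aligned}
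Y(W,z)W={}&\alpha\mathbf 1\,z^{-6}+2\kappa L\,z^{-4}+\kappa\,\partial L\,z^{-3}
+\big(32\,{:}LL{:}+\tfrac32(c-2)\partial^2L\big)z^{-2}\\
&+\big(32\,{:}(\partial L)L{:}+\tfrac13(c-2)\partial^3L\big)z^{-1}+O(1).
\end{aligned}\tag{1}
$$
Our $W$ is the usual one multiplied by $\sqrt\kappa$. At $c=-22/5$, formula (1) is the definition used in [AL]. Free generation means that the monomials
$$L_{-k_1}\cdots L_{-k_i}W_{-n_1}\cdots W_{-n_r}\mathbf 1,\qquad k_1\ge\dots\ge k_i\ge2,\quad n_1\ge\dots\ge n_r\ge3,\tag{2}$$
form a basis. Here $Y(u,z)=\sum u_{(n)}z^{-n-1}$, $L_n=L_{(n+1)}$ and $W_n=W_{(n+2)}$.

Let $A=\bigoplus_h A_h$ be the fixed subalgebra of the involution $L\mapsto L$, $W\mapsto -W$. It is spanned by the monomials (2) with $r$ even. Put
$$\Delta(c)=475c^2-5590c-181248,$$
whose roots are $\frac{559\pm7\sqrt{76657}}{95}$.

**Theorem** (Al-Ali and Linshaw [AL]). *If $\Delta(c)\neq0$, then $A$ is of type $\mathcal W(2,6,8,10,12)$. If $\Delta(c)=0$, then $A$ is of type $\mathcal W(2,6,8,10,12,14)$. A minimal strong generating set consists of $L$ and the vectors ${:}(\partial^nW)W{:}$, where $n=0,2,4,6$ in the first case and $n=0,2,4,6,8$ in the second.*

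### Previous work

The generic answer was conjectured in the physics literature; see [BEHHH]. The only earlier proof of the theorem that I know of is the one in [AL]. It uses:

- a relation in weight $14$ with some sixty terms;
- six further relations in weights $16$, $18$ and $20$;
- closed formulas for the action of two weight-raising operators, and an analysis of their common zeros;
- a separate argument at $c=-22/5$.

Later work gives strong finite generation of orbifolds more generally: for $\mathcal W$-algebras at generic level [CL], and for simple, strongly finitely generated, connected graded vertex algebras under finite groups [R]. The orbifolds $\mathcal W^k(\mathfrak{sl}_n)^{\mathbb Z_2}$ with $n\ge4$ and $k$ generic are treated in [AL2]. These results do not determine the weights or the exceptional values in the theorem.

### What is new

The contribution here is the proof. We construct no decoupling relations and use no raising operators. Instead we take a linear functional that kills the decomposable vectors and compare two expansions of its four-point function. The only correlators to compute are those of $L$ and ${:}LL{:}$ with two copies of $W$. The argument covers every $c$, including $-22/5$, and all the arithmetic appears below.

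No result of [AL] is assumed. Lemma 1 is the standard $C_1$ criterion (see [Li]), and Lemma 2 corresponds to the first step of [AL]; both are proved here. Ward identities and the comparison of operator product channels go back to [BPZ, Z]. A degree bound obtained by translating an invariant cluster of fields, related to our (12), also appears in [R].

We use the commutator, iterate and skew-symmetry formulas, and the following standard fact [FHL, §3.5], [FB, §4.5].

**Correlators.** Let $\lambda$ be a linear functional supported in weight $h$, and let $u_1,\dots,u_r$ be homogeneous. Then $\lambda(Y(u_1,z_1)\cdots Y(u_r,z_r)\mathbf 1)$ is the expansion in $|z_1|>\dots>|z_r|$ of a rational function $\langle u_1(z_1)\cdots u_r(z_r)\rangle$. This function has poles only where $z_i=z_j$, is independent of the order of the insertions, and is homogeneous of degree $h-\sum\operatorname{wt}u_i$. Its Laurent expansion in $z_1-z_2$ is obtained by replacing $u_1(z_1)u_2(z_2)$ with $(Y(u_1,z_1-z_2)u_2)(z_2)$.

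## 2. Reduction to linear functionals

For $h>0$, let $D_h$ be the span of the vectors $u_{(-k)}v\in A_h$ with $u,v\in A$ homogeneous, $k\ge1$ and $0<\operatorname{wt}u<h$.

**Lemma 1.** *A set $S$ of homogeneous vectors of positive weight strongly generates $A$ if and only if $S\cap A_h$ spans $A_h/D_h$ for all $h>0$.*

*Proof.* A monomial $u=s^1_{(-k_1)}\cdots s^r_{(-k_r)}\mathbf 1$ of weight $h>0$, with $s^i\in S$ and $k_i\ge1$, either lies in $D_h$ or equals $s^1$. This proves necessity.

For such a monomial, the iterate formula and induction on $r$ give
$$u_{(-k)}A\subset\sum_i\sum_{p\ge1}s^i_{(-p)}A\qquad(k\ge1).\tag{3}$$
So if monomials in $S$ span all weights below $h$, their span contains $D_h$. Sufficiency follows by induction on $h$. ∎

Thus minimal strong generating sets correspond to bases of the spaces $A_h/D_h$. Put
$$N=\sum_{k\ge1}L_{-k}A .$$
Since $L_{-1}v=\partial v=v_{(-2)}\mathbf 1$, we have $N_h\subset D_h$ for $h>2$.

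Define $\Phi_j\in A_j$ by $e^{-y\partial/2}\,Y(W,y)W=\sum_{j\ge0}\Phi_j\,y^{j-6}$. Inside correlators, this is the operator product expansion about the midpoint:
$$W(z+\tfrac y2)\,W(z-\tfrac y2)=\sum_j y^{j-6}\,\Phi_j(z).\tag{4}$$
Skew-symmetry gives $\Phi_j=0$ for odd $j$, and (1) gives
$$\Phi_0=\alpha\mathbf 1,\qquad \Phi_2=2\kappa L,\qquad \Phi_4=32\,{:}LL{:}+\tfrac14(c-34)\,\partial^2L.\tag{5}$$
For $n\ge0$ we have $n!\,\Phi_{n+6}\equiv{:}(\partial^nW)W{:}$ modulo $\partial A$.

**Lemma 2.** *For $h>2$ we have $A_h=D_h+\mathbb C\Phi_h$.*

*Proof.* For even $r$, let $A^{(r)}$ be spanned by the words in modes of $L$ and $W$, applied to $\mathbf 1$, in which the number of $W$-modes is even and at most $r$. We have $[L_p,W_q]\in\mathbb CW_{p+q}$. By (1), $[W_p,W_q]$ acts on each vector as a polynomial in modes of $L$. Hence $W$-modes may be permuted modulo $A^{(r-2)}$, and reordering shows that the monomials (2) with $r$ modes of $W$ span $A^{(r)}/A^{(r-2)}$.

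We treat these monomials by induction on $r$. Those containing a mode of $L$ lie in $N$. Since $[\partial,W_{-n}]=(n-2)W_{-n-1}$, a monomial $W_{-n_1}W_{-n_2}\mathbf 1$ is congruent modulo $\partial A$ to a multiple of $W_{3-h}W\equiv\Phi_h$. For $r\ge4$, the vector
$$(W_{-n_1}W_{-n_2}\mathbf 1)_{(-1)}\,W_{-n_3}\cdots W_{-n_r}\mathbf 1\in D_h$$
equals $W_{-n_1}\cdots W_{-n_r}\mathbf 1$ plus words in $r$ modes of $W$, one of which annihilates $\mathbf 1$. Those words lie in $A^{(r-2)}$. ∎

Clearly $A_1=0$ and $A_2/D_2=\mathbb CL$. Lemma 2 and (5) give $A_h=D_h$ for odd $h$ and for $h=4$. The theorem is therefore reduced to the following statement.

**Proposition.** *Let $h\ge6$ be even. There is a nonzero $\lambda\in A_h^*$ killing $D_h$ if and only if $h\le12$, or $h=14$ and $\Delta(c)=0$.*

Call $\lambda\in A_h^*$ *primary* if it kills $N_h$. Extend such a $\lambda$ by zero to the other weights and to the $(-1)$-eigenspace of the involution, and put
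$$\ell=\lambda(\Phi_h),\qquad (u,v)=\lambda(u_{(-1)}v)\quad\text{for }u,v\in A_{>0}.$$
Let $\mathrm{Vir}$ be the subalgebra generated by $L$. Skew-symmetry, the Leibniz rule and (3) give, respectively,
$$(u,v)=(v,u),\qquad(\partial u,v)=-(u,\partial v),\qquad (\mathrm{Vir}_{>0},A_{>0})=0.\tag{6}$$
Since $(\partial^ku)_{(-1)}=k!\,u_{(-k-1)}$, a primary $\lambda$ kills $D_h$ exactly when this pairing vanishes identically.

## 3. The four-point function

In this section $h\ge14$ is even, $m=h-12$, and $\lambda$ is primary. Since $\lambda$ kills $\partial A$, its correlators are translation invariant, and (4) gives
$$\langle W(z_1)W(z_2)\rangle=\ell\,(z_1-z_2)^{m+6}.$$
Consider
$$F(a,b,w)=\langle W(a)\,W(-a)\,W(w+b)\,W(w-b)\rangle .$$
Its poles have order at most $6$ and lie on $a=0$, $b=0$ and $w=\pm a\pm b$. It is even in $a$ and in $b$. It is homogeneous of even degree $m$, so it is also even in $w$. Translating by $-w$ now shows that it is symmetric in $a,b$. Write
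$$F=G(a,b)+H(a,b)\,w^2+O(w^4).$$
We need $H$ only for $h=16$.

### 3.1. Expansion at $b=0$

Because $\lambda$ is primary, a correlator containing $L(z)$ vanishes as $z\to\infty$. It is therefore the sum of its principal parts in $z$. Put
$$\xi=\frac1{w-z_1},\qquad \eta=\frac1{w-z_2},\qquad \mathcal L_w=3\xi^2+3\eta^2+\xi\,\partial_{z_1}+\eta\,\partial_{z_2},$$
and abbreviate $W(z_1)W(z_2)$ to $WW$. Then $\langle L(w)WW\rangle=\mathcal L_w\langle WW\rangle$.

Similarly, $\langle L(z)L(w)WW\rangle$ is its principal part at $z=w$ plus $\mathcal L_z\langle L(w)WW\rangle$. Taking the constant term at $z=w$ gives $\langle{:}LL{:}(w)WW\rangle=\mathcal L_w^2\langle WW\rangle$.

Since $\xi-\eta=(z_1-z_2)\xi\eta$, inserting $L(w)$ or ${:}LL{:}(w)$ multiplies $\langle WW\rangle$ by, respectively,
$$
\begin{aligned}
T&=3(\xi^2+\eta^2)+(m+6)\xi\eta,\\
R&=T^2+6(\xi^4+\eta^4)+(m+6)\xi\eta(\xi^2+\eta^2).
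\end{aligned}
$$
At $(z_1,z_2)=(1,-1)$ these become
$$
\begin{aligned}
T&=-m+(12-m)w^2+(24-m)w^4+\cdots,\\
R&=m(m-2)+(2m^2-32m+72)w^2+\cdots.
\end{aligned}
$$

Put $t=b^2$, and apply (4) and (5) to $W(w+b)W(w-b)$:
$$2^{-m}b^6F(1,b,w)=\ell\Big(\alpha+8\kappa T\,t+\big(512R+4(c-34)\,\partial_w^2T\big)t^2\Big)+O(t^3).$$
The left side is holomorphic near $b=w=0$, so we may compare coefficients of $w$. With
$$\gamma_m=512m(m-2)+8(12-m)(c-34),\tag{7}$$
we obtain
$$2^{-m}b^6G(1,b)=\ell\big(\alpha-8m\kappa\,t+\gamma_mt^2\big)+O(t^3),\tag{8}$$
and, for $m=4$,
$$2^{-4}b^6H(1,b)=\ell\big(64\kappa\,t+(960c-44928)\,t^2\big)+O(t^3).\tag{9}$$

### 3.2. Expansion at $a=b$

Put $x=a+b$ and $y=a-b$. For fixed $x\ne0$, the function $(y^2-w^2)^6F$ is holomorphic near $y=w=0$. Apply (4) to the pairs of points $(a,\,w+b)$ and $(w-b,\,-a)$, whose midpoints differ by $x$. This gives the Taylor series
$$(y^2-w^2)^6F=\sum_{j,k\ge0}(y-w)^j(y+w)^k\,\lambda\big(Y(\Phi_j,x)\Phi_k\big).\tag{10}$$
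For $s=h-j-k\ge0$, the coefficient is
$$
\lambda\big(Y(\Phi_j,x)\Phi_k\big)=
\begin{cases}
x^s\,(\partial^s\Phi_j,\Phi_k)/s!&\text{if }j,k>0,\\
\alpha\ell&\text{if }(j,k)=(0,h)\text{ or }(h,0),\\
0&\text{otherwise.}
\end{cases}\tag{11}
$$

If $\lambda$ kills $D_h$, then (10) is $\alpha\ell\big((y-w)^h+(y+w)^h\big)$ plus terms of degree greater than $h$ in $(y,w)$. In that case
$$G=2\alpha\ell\,y^m+O(y^{m+1}),\qquad H=2\alpha\ell\Big(\tbinom h2+6\Big)y^{m-2}+O(y^{m-1}).\tag{12}$$

### 3.3. Comparing the expansions

**Lemma 3.** *Let $f$ be a scalar multiple of $G$ or $H$, and let $d$ be its degree, $m$ or $m-2$. Suppose that $f=\sigma y^d+O(y^{d+1})$ for a constant $\sigma$. Then*
$$Q(t)=\frac{b^6f(1,b)}{(1-t)^d}$$
*is a polynomial in $t=b^2$, and*
$$Q(t)=t^{\,6-d/2}\,Q(1/t),\qquad Q(1)=2^{-d}\sigma .$$
*In particular, if $d=2$ and $b^6f(1,b)=p_0+p_1t+p_2t^2+\cdots$, then*
$$12p_0+6p_1+2p_2=\sigma/4.\tag{13}$$

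*Proof.* The function $b^6f(1,b)$ is rational in $t$, with no finite pole except possibly $t=1$. Since $1-t=(1-b)(1+b)$, the hypothesis says that $Q$ is regular there, with value $2^{-d}\sigma$. So $Q$ is a polynomial. Symmetry and homogeneity give $f(1,b)=b^df(1,1/b)$, which is the functional equation.

If $d=2$, then $Q=\sum_{i=0}^5q_it^i$ with $q_i=q_{5-i}$, so $Q(1)=2(q_0+q_1+q_2)$. Here $q_0=p_0$, $q_1=2p_0+p_1$ and $q_2=3p_0+2p_1+p_2$. ∎

## 4. Proof of the Proposition: necessity

Let $h\ge14$, and let $\lambda\ne0$ kill $D_h$. By Lemma 2 we may scale $\lambda$ so that $\ell=1$. Apply Lemma 3 to $f=2^{-m}G$, using (8) and (12). We obtain a polynomial $Q=\sum q_it^i$ with
$$Q(t)=t^{\,6-m/2}Q(1/t),\qquad Q(1)=2\alpha/4^m,\tag{14}$$
$$q_0=\alpha,\qquad q_1=m(\alpha-8\kappa),\qquad q_2=\tbinom{m+1}2\alpha-8m^2\kappa+\gamma_m .$$

### Weights $h\ge22$ are impossible

By the functional equation, $Q=\alpha(1+t)$ if $m=10$, $Q=\alpha$ if $m=12$, and $Q=0$ if $m\ge14$. In each case the value of $Q(1)$ in (14) forces $\alpha=0$, and hence $Q=0$. Now $q_1=0$ gives $c=-22/5$. But then
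$$q_2=\gamma_m=512m(m-2)+\tfrac{1536}{5}(m-12)>0,$$
a contradiction.

### Weights $20$, $18$ and $16$ are impossible

In each case we show that $c$ is rational and also satisfies a quadratic equation with irrational roots.

*Weight $20$.* Here $m=8$ and $Q=q_0+q_1t+q_0t^2$, so (14) reads $10\alpha-64\kappa=2\alpha/4^8$. Since $\alpha=c\kappa/3$, either $\kappa=0$ or $c$ satisfies a nontrivial linear equation over $\mathbb Q$. Either way $c\in\mathbb Q$. Also
$$0=3(q_2-q_0)=3(35\alpha-512\kappa+32c+23488)=175c^2-6814c+36672.\tag{15}$$

*Weight $18$.* Here $m=6$ and $Q=q_0+q_1t+q_1t^2+q_0t^3$, so $14\alpha-96\kappa=2\alpha/4^6$. Again $c\in\mathbb Q$. Also
$$0=q_2-q_1=15\alpha-240\kappa+48c+10656=25c^2-1042c+5376.\tag{16}$$

*Weight $16$.* Here $m=4$, and (14) reads
$$\alpha/128=2q_0+2q_1+q_2=20\alpha-896c-2304.$$
We also apply (13) to $f=H/16$, for which $\sigma=252\alpha/16$ by (12). By (9),
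$$63\alpha/16=384\kappa+2(960c-44928)=768(5c-106).$$
These two equations say
$$2559\,\alpha=16384(7c+18),\qquad 63\,\alpha=12288(5c-106).\tag{17}$$
Subtracting and dividing by $832$ gives $3\alpha=64(c+30)$, that is,
$$5c^2-42c-1920=0.\tag{18}$$
Substituting $3\alpha=64(c+30)$ into the second equation of (17) gives $313c=6994$, so $c\in\mathbb Q$.

The discriminants of (15), (16) and (18), divided by $4$, are $5190049$, $137041$ and $10041$. Modulo $13$ these are $7$, $8$ and $5$, none of which is a square. So none of the three quadratics has a rational root, and all three weights are excluded.

### Weight $14$ forces $\Delta(c)=0$

We do this computation in a form that also gives the converse. Let $\lambda\in A_{14}^*$ be any primary functional such that $G=\tau y^2+O(y^3)$ for a constant $\tau$. Applying (13) to $f=G/4$ and using (8), we get
$$\frac{\tau}{16}=\ell\big(12\alpha-96\kappa+160(c-34)\big)=\ell\Big(\frac\alpha8+\frac{\Delta(c)}{24}\Big),$$
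because $\Delta(c)=285\alpha-7680c-181248$. Thus
$$\tau=2\alpha\ell+\tfrac23\,\Delta(c)\,\ell.\tag{19}$$
If $\lambda\neq0$ kills $D_{14}$, then $\ell\ne0$ by Lemma 2 and $\tau=2\alpha\ell$ by (12). Hence $\Delta(c)=0$.

## 5. Proof of the Proposition: existence

We first count primary functionals. The $L_{-k}$ with $k\ge2$ span a Lie algebra normalized by $\partial$. So $B=\sum_{k\ge2}L_{-k}A$ is $\partial$-stable, and it is spanned by the monomials (2) in $A$ that contain a mode of $L$. Therefore $\dim(A/B)_h$ is the number of partitions of $h$ into an even number of parts, each at least $3$:

| $h$ | 5 | 6 | 7 | 8 | 9 | 10 | 11 | 12 | 13 | 14 |
|---|---|---|---|---|---|---|---|---|---|---|
| $\dim (A/B)_h$ | 0 | 1 | 1 | 2 | 2 | 3 | 3 | 5 | 5 | 7 |

The space $A/N$ is the cokernel of $\partial$ on $A/B$. Hence the primary functionals on $A_h$ form a space of dimension at least $1$ for $h=6,8,10$, and at least $2$ for $h=12,14$. We need a nonzero one whose pairing vanishes.

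By (6), the pairing factors through $A/\mathrm{Vir}$, which is zero in weights below $6$. Put $U=\Phi_6$. Modulo $\mathrm{Vir}$ we have
$$U\equiv{:}WW{:},\qquad 4\Phi_8\equiv{:}(\partial^2W)W{:}-{:}(\partial W)(\partial W){:}.$$
So in weights $6$, $7$ and $8$, the space $A/\mathrm{Vir}$ has the bases
$$\{U\},\qquad\{\partial U\},\qquad\{\partial^2U,\ L_{-2}U,\ \Phi_8\}.$$

*Weights $6$, $8$, $10$.* The pairing of every primary functional vanishes for weight reasons.

*Weight $12$.* The pairing vanishes if $(U,U)=0$. This is one linear condition on a space of dimension at least $2$, so it has a nonzero solution.

*Weight $14$.* Choose a nonzero primary $\lambda$ with $(\partial^2U,U)=0$. Then $(\partial U,\partial U)=0$ by (6). The commutator formula gives
$$[L_{-2},U_{(-1)}]=\sum_{j\ge0}(-1)^j(L_{(j)}U)_{(-2-j)}=(\partial v)_{(-1)}$$
for some $v\in A_7=\mathbb C\,\partial U+\mathrm{Vir}_7$. Hence $(U,L_{-2}U)=-(\partial v,U)=0$. The whole pairing is therefore determined by the single number $e=(\Phi_6,\Phi_8)$.

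By (10) and (11), $G=(2\alpha\ell+2e)\,y^2+O(y^3)$. So (19) applies and gives
$$e=\tfrac13\,\Delta(c)\,\ell .$$
If $\Delta(c)=0$, then $e=0$, so $\lambda$ kills $D_{14}$. This completes the proof of the Proposition and of the Theorem. ∎

**Remark.** The computations in [AL] give an independent check of ours. The second equation of (17) is equivalent to $35c^2-20326c+434176=0$. Up to constant factors, this polynomial, the polynomial (18) and $\Delta(c)$ are the numerators of the three decoupling coefficients found there in weights $16$ and $14$.
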